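\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}

\title{Fastest Mixing Without Reversibility:\\ A Two-Thirds Law for Minor-Free Graphs and Optimal Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fastest mixing time of general, not necessarily reversible, Markov chains on a given graph. Lau, Tung and Wang placed it between $1/\psi$ and $1/\psi^2$ up to logarithms, where $\psi$ is the vertex expansion. We find a topological obstruction to fast mixing that lies inside this gap, and we show that the gap cannot be narrowed efficiently.

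The first main result is that every Markov chain with uniform stationary distribution on an $n$-vertex planar graph, or on any graph excluding a fixed minor, has mixing time
\[
\Omega(n^{2/3}).
\]
The bound is tight. The fastest chain on the $L\times L$ grid mixes in $\Theta(L^{4/3})$ steps, whereas reversible chains need order $L^2$ steps and chains with added states need only order $L$.

The second main result is that on directed graphs it is NP-hard to distinguish fastest mixing time at most $n^{1+\eps}$ from at least $n^{2-\eps}$. The quadratic guarantee of the reweighted eigenvalue is therefore optimal among polynomial time algorithms, unless $\mathrm{P}=\mathrm{NP}$. Using the topological obstruction, we also prove hardness within a factor $n^{1/12-\eps}$ on undirected graphs of bounded degree, for a target distribution taking two values.
\end{abstract}

\section{Introduction}

The fastest mixing problem of Boyd, Diaconis and Xiao~\cite{BDX04} asks for the Markov chain that converges most quickly to a given distribution $\pi$ while moving along the edges of a given graph $G$. For reversible chains it is well understood. The best spectral gap, called the reweighted second eigenvalue, is the value of a semidefinite program, and it determines the best mixing time up to a logarithmic factor. A Cheeger inequality ties it to vertex expansion~\cite{Roc05,OZ22,KLT22,JPV22}.

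Much less is known without reversibility. Lau, Tung and Wang~\cite{LTW22} extended reweighted eigenvalues to directed graphs and proved that the fastest mixing time $\tau^*$ satisfies
\begin{equation}\label{e:LTW}
\frac{1}{\psi\cdot\log(1/\pi_{\min})}\ \lesssim\ \tau^*\ \lesssim\ \frac{1}{\psi^2}\cdot\log\frac{\Delta}{\psi}\cdot\log\frac1{\pi_{\min}},
\end{equation}
where $\psi$ is the directed vertex expansion and $\Delta$ is the maximum degree.\footnote{See Section~\ref{s:prelim} for definitions.} The two sides differ by a square, and this square is exactly what one hopes to gain by giving up reversibility. It can be gained if the chain is \emph{lifted}, that is, given several states at each vertex~\cite{DHN00,CLP99}.

For chains on $G$ itself, \eqref{e:LTW} leaves two questions. What, other than a sparse cut, slows down a non-reversible chain? And can $\tau^*$ be approximated beyond the square? Even on the $L\times L$ grid, \eqref{e:LTW} gives only a range from about $L$ to about $L^2$. This paper answers the first question for planar and minor-free graphs, in the form of a tight bound, and answers the second for directed graphs.

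\subsection{Our Results}

\begin{definition}[Fastest Mixing Time]
A Markov chain $P$ is \emph{on} a directed graph $G$ if $P(u,v)=0$ whenever $u\ne v$ and $uv$ is not an arc. An undirected edge counts as two arcs. The fastest mixing time $\tau^*(G,\pi)$ is the least mixing time of a chain on $G$ with stationary distribution $\pi$. We write $\tau^*(G)$ when $\pi$ is uniform.
\end{definition}

\subsubsection{The Two-Thirds Law}

On an $n$-vertex planar graph with uniform $\pi$, reversible chains need $\Omega(n)$ steps, by the argument of Spielman and Teng~\cite{ST07}. For general chains, the separator theorem~\cite{LT79} gives $\Omega(\sqrt n)$, and to our knowledge nothing better was known. Our first main result determines the exponent.

\begin{theorem}[Two-Thirds Law]\label{t:main}
If the underlying undirected graph of $G$ has no $K_h$ minor, then for every distribution $\pi$,
\[
\tau^*(G,\pi)\ \ge\ h^{-O(1)}\cdot\pi_{\max}^{-2/3}.
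\]
In particular, $\tau^*(G)\gtrsim n^{2/3}$ for every $n$-vertex planar graph. The same bounds hold for the Ces\`aro mixing time.
\end{theorem}

There is no assumption on degrees, laziness or transition probabilities. The statement about time averages shows that periodicity is not the cause. The bound is attained by the square grid.

\begin{theorem}[Fastest Mixing on Grids]\label{t:grid}
The $L\times L$ grid has $\tau^*=\Theta(L^{4/3})$. For even $L$, the $L\times L\times3$ grid has $\tau^*=\Theta(L)$.
\end{theorem}

These two graphs have the same diameter, vertex expansion and reweighted second eigenvalue, up to constant factors. So none of these quantities determines the fastest mixing time. What matters is whether two streams of probability can cross without meeting. The second statement is a version of the lifting construction of~\cite{DHN00} and is included for comparison.

\subsubsection{Hardness of Approximation}

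The proof of~\eqref{e:LTW} gives a polynomial time algorithm that finds a chain with mixing time $\widetilde O((\tau^*)^2)$. For uniform $\pi$ this is an $\widetilde O(n)$-approximation, since $\psi\ge1/n$ in a strongly connected graph. Our second main result shows that neither exponent can be improved unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Optimal Hardness for Directed Graphs]\label{t:directed}
For every $\eps\in(0,1/2)$, given a strongly connected directed graph $G$ on $n$ vertices, it is NP-hard to distinguish
\[
\tau^*(G)\le n^{1+\eps}\qquad\text{from}\qquad\tau^*(G)\ge n^{2-\eps}.
\]
\end{theorem}

Undirected graphs are the setting of~\cite{BDX04}. There, dropping reversibility turns a semidefinite program into a problem that is hard to approximate within a polynomial factor.

\begin{theorem}[Hardness for Undirected Graphs]\label{t:undirected}
For every $\eps>0$, it is NP-hard to approximate $\tau^*(G,\pi)$ within a factor $n^{1/12-\eps}$, even if $G$ is undirected with maximum degree $6$ and $\pi$ takes two values, whose ratio is at most $n^{1/6}$.
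\end{theorem}

\subsection{Techniques}

View a stationary chain as a fluid in which each vertex carries at most one unit per step. If the chain mixes in $\tau$ steps, then we can inject dyes along $t$ disjoint paths at rate $m\approx n/\tau$, and withdraw them evenly blended. We call this structure a \emph{mixer}. The heart of the proof is that a planar mixer of rate $m$ has volume $\Omega(m^3)$. Then $n\gtrsim(n/\tau)^3$, which is the two-thirds law.

The difference between the currents of two dyes is a flow from one source to another. With five sources, these flows draw a thick copy of $K_5$, so they cross a total of $\Omega(m^2)$ times. Charging each vertex for all the pairs that pass through it gives only volume $\Omega(m^2)$, which is the separator bound.

The new observation is that the Markov property makes almost all of these crossings avoidable. Every dye leaves a vertex in the same proportions. So at each vertex the currents are multiples of one common current, up to an error caused by differences in concentration, and multiples of one current can be routed with no crossings. The number of crossings is thus bounded by the total variation of the concentrations. Their \emph{squared} variation is $O(m)$, because blending is irreversible. By Cauchy--Schwarz there are only $O(\sqrt{m\cdot\text{volume}})$ crossings, and hence the volume is $\Omega(m^3)$.

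To route the currents we use level curves of local stream functions, whose crossings are counted by a Jacobian. This gives actual curves, from which we build a clique minor. That is what allows the argument to pass through the graph minor structure theorem.

For Theorem~\ref{t:directed} we join copies of a disjoint paths instance in series. If the instance has no solution, then every copy reflects part of the flow, and transport is diffusive. For Theorem~\ref{t:undirected} we arrange copies of a gadget in a planar array. Two streams can cross in the gadget exactly when a given formula is satisfiable. If it is not, then the two-thirds law applies to the array.

\subsection{Related Work}

{\bf Reversible Chains}: Spielman and Teng~\cite{ST07} proved that bounded-degree planar graphs have spectral gap $O(1/n)$. Biswal, Lee and Rao~\cite{BLR10} extended this to minor-free graphs using crossings of flows, and Spalding-Jamieson~\cite{Spa25} gives such bounds for reweighted eigenvalues. These proofs bound a Rayleigh quotient, which gives no comparable lower bound on the mixing time of a non-reversible chain. Theorem~\ref{t:main} is their non-reversible counterpart.

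\medskip\noindent
{\bf Lifted Chains}: Diaconis, Holmes and Neal~\cite{DHN00} showed that adding a direction of motion to the state speeds up the walk on a path quadratically. Chen, Lov\'asz and Pak~\cite{CLP99} characterized the best lift by multicommodity flows; see also~\cite{JSS10,ATS17}. Lower bounds based on cuts, flows or distances apply to lifts as well, so they cannot exceed order $L$ on the grid.

\medskip\noindent
{\bf Lower Bounds for Non-Reversible Chains}: The closest earlier result is by Gerencs\'er~\cite{Ger11}, who proved that every doubly stochastic chain on the $n$-cycle needs $\Omega(n^2)$ steps. That argument is specific to the cycle, whose circulations form a one-dimensional space.

\medskip\noindent
{\bf Planar Fluid Flows}: We borrow the use of stream functions and Jacobians from two-dimensional homogenization~\cite{FP94,AN01}. Our chain on the grid is a folded shear flow, and its mechanism is Taylor dispersion~\cite{Tay53}. An exponent corresponding to ours appears in bounds on enhanced dissipation by a fixed regular planar flow~\cite{BCM24}. Theorem~\ref{t:main} allows the drift and the diffusion to be arbitrary at every scale.

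\section{Preliminaries}\label{s:prelim}

We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. The vertex expansion $\psi$ is the minimum over $\emptyset\ne S\subsetneq V$ of $\pi(\partial^+S)/\min\{\pi(S),\pi(V\setminus S)\}$, where $\partial^+S$ is the set of out-neighbors of $S$ outside $S$. Components and minors refer to the underlying undirected graph.

\subsubsection*{Mixing Times}

Let $d(j)$ be the largest total variation distance between $P^j(x,\cdot)$ and $\pi$, over all starts $x$. The mixing time $\tau$ is the least $j\ge1$ with $d(j)\le1/4$. The Ces\`aro mixing time is defined in the same way with $\frac1j\sum_{i<j}P^i$ in place of $P^j$. We use two standard facts~\cite{LP17}. First, $d(j\tau)\le2^{-j}$. Second, if any two starts can be coupled to agree at time $T$ with probability $\beta$, then $\tau\lesssim T/\beta$. In lower bounds we may assume that $\pi>0$ and $P$ is irreducible, by restricting to the support of $\pi$.

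\begin{lemma}[Parking]\label{l:park}
Suppose each vertex $z$ of a set $\Lambda$ has $P(z,z)^T\gtrsim1$ and is visited within $T$ steps, from every start, with probability at least $\beta/|\Lambda|$. Then $\tau\lesssim T/\beta$.
\end{lemma}
\begin{proof}
We have $P^T(x,z)\gtrsim\beta/|\Lambda|$ for all $x$ and all $z\in\Lambda$.
\end{proof}

\subsubsection*{Flux and Excursions}

Let $N=1/\pi_{\max}$, and call $w(v)=N\pi(v)\le1$ the \emph{weight} of $v$. The \emph{flux} of a trajectory $x_0,\dots,x_j$ is $w(x_0)\prod_iP(x_{i-1},x_i)$. The fluxes of arcs form a circulation that sends at most $w(v)$ through each $v$. Conversely, any such circulation defines a chain with stationary distribution $\pi$, the unused weight being holding probability.

For $B\subseteq V$, an \emph{excursion} is a trajectory of at least one step whose ends, and no other positions, are in $B$. Let $Q_B(u,v)$ be the total flux of the excursions from $u$ to $v$. By stationarity, the excursions that start at $v\in B$ have total flux $w(v)$, as do those that end there. The excursions that visit $v\notin B$ have total flux at most $w(v)$. Let $G_B$ be the undirected graph on $B$ in which two vertices are adjacent if some path of the underlying graph joins them with no interior vertex in $B$.

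Call $B$ \emph{central} if every component of $G-B$ has measure at most $1/2$.

\begin{lemma}[Central Sets]\label{l:central}
Let $G$ be connected and $B$ be central.
\begin{enumerate}
\item From every start, the chain visits $B$ within $8\tau$ steps with probability at least $3/8$.
\item Some path of $G_B$ has a central vertex set.
\end{enumerate}
\end{lemma}
\begin{proof}
The positions at times $4\tau$ and $8\tau$ are within distance $1/8$ of two independent samples from $\pi$. Such samples lie in the same component of $G-B$ with probability at most $1/2$. This proves the first part.

The second part is the path-growing argument of Gy\'arf\'as. Start with $Z_0=V$ and any $u_1\in B$. Suppose $u_i\in Z_{i-1}$ and $G-\{u_1,\dots,u_i\}$ has a component $Z_i$ of measure more than $1/2$. Then $Z_i$ is a component of $Z_{i-1}-u_i$, so it contains a neighbor of $u_i$. It also meets $B$. Walk in $Z_i$ from that neighbor to a first vertex of $B$, and call it $u_{i+1}$. The process ends with a central path.
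\end{proof}

\subsubsection*{Graph Minors}

A graph is \emph{$\kappa$-almost embeddable} if, after deleting at most $\kappa$ \emph{apex} vertices, it is a union $G_0\cup G_1\cup\dots\cup G_q$ with $q\le\kappa$ and the following properties. The graph $G_0$ is embedded in a surface of Euler genus at most $\kappa$. The \emph{vortices} $G_1,\dots,G_q$ are pairwise disjoint. There are disjoint closed discs $D_i$ that meet $G_0$ exactly in $V(G_0)\cap V(G_i)$, on their boundaries. Each of these boundary vertices $x$ has a \emph{bag} of at most $\kappa$ vertices of $G_i$, including $x$. Every vertex and edge of $G_i$ lies in a bag, and the bags containing any given vertex are consecutive around $D_i$.

The \emph{torso} of a node of a tree decomposition is the graph induced on its vertex set, with the intersection with each neighboring node made into a clique.

\begin{theorem}[Structure Theorem~\cite{RS03}, with the bound of~\cite{GSW25}]\label{t:RS}
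Every graph with no $K_h$ minor has a tree decomposition whose torsos are $\kappa$-almost embeddable, where $\kappa=h^{O(1)}$.
\end{theorem}

\begin{theorem}[Joret and Wood~\cite{JW13}]\label{t:JW}
The largest clique minor of a $\kappa$-almost embeddable graph has order $O(\kappa^{3/2})$.
\end{theorem}

The bound of~\cite{GSW25} is used only for the polynomial dependence on $h$ in Theorem~\ref{t:main}.

\section{The Two-Thirds Law}\label{s:law}

We prove Theorem~\ref{t:main} in this section. In Section~\ref{s:structure} we define mixers, state two propositions and derive the theorem from them. The first proposition, proved in Section~\ref{s:extract}, obtains a mixer from a rapidly mixing chain. The second, proved in Section~\ref{s:lanes}, finds curves in a mixer that rarely cross.

\subsection{Proof Structure}\label{s:structure}

\begin{definition}[Mixer]\label{d:mixer}
A \emph{$t$-mixer} is a loopless directed graph with a set $U$ of vertices, partitioned into \emph{sources} $X_1,\dots,X_t$, and a function $F\ge0$ on the arcs, with the following properties.
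\begin{enumerate}
\item No flow enters $U$, and the flow $m_i$ leaving $X_i$ is positive.
\item Each $v\notin U$ has inflow $c(v)\le1$ and outflow $c(v)-\sigma(v)$, where $\sigma(v)\ge0$ is its \emph{drain}.
\item There are \emph{concentrations} $\rho_1,\dots,\rho_t$ with values in $[0,1]$, such that $\rho_i=\mathbf 1_{X_i}$ on $U$ and
\begin{equation}\label{e:average}
c(v)\rho_i(v)=\sum_uF(uv)\rho_i(u)\qquad\text{for all }v\notin U.
\end{equation}
\item For all $i,j$, we have $\sum_{v\notin U}\sigma(v)\,|\rho_i(v)/m_i-\rho_j(v)/m_j|\le1/t^2$.
\end{enumerate}
Its \emph{rate} is $m=\min_im_i$, and its \emph{volume} is $\vol=\sum_{v\notin U}c(v)$.
\end{definition}

\begin{proposition}[From Chains to Mixers]\label{p:extract}
For each $t\ge2$ there is $c_t\ge t^{-O(1)}$ with the following property. Let $P$ be a chain with $\tau\le c_tN$. Let $u_1,\dots,u_r$ be distinct vertices of a set $B$, such that $\{u_1,\dots,u_r\}$ is central. Then there is a $t$-mixer on the vertex set $B$, whose sources are disjoint intervals of this sequence, with
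\[
F\le Q_B,\qquad m\ge c_tN/\tau,\qquad\vol\le w(B).
\]
\end{proposition}

We \emph{thicken} a mixer as follows. Replace each $v\notin U$ by a disc. Divide its boundary into \emph{sides}, one for each incident arc and one for the drain, in any prescribed cyclic order. Replace each arc by a strip, attached at each end to the corresponding side or vertex of $U$. A \emph{lane} is a curve in the thickened mixer that runs lengthwise along each strip it uses, in either direction.

\begin{proposition}[Lanes Rarely Cross]\label{p:lanes}
In a thickened $t$-mixer there are independent random lanes $L_{ij}$, for $i<j$, with the following properties.
\begin{enumerate}
\item The lane $L_{ij}$ starts in $X_i$ and has no interior point in $U$. It ends in $X_j$ with probability at least $1-1/t^2$.
\item It uses an arc $e$ with probability at most $F(e)/m$, and the disc of $v$ with probability at most $c(v)/m$.
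\item Two different lanes meet outside $U$ with probability at most $8\sqrt{\vol/m^3}$.
\end{enumerate}
\end{proposition}

For planar $G$, the theorem follows at once. Take $B=V$, a central path and $t=5$, and thicken along the embedding. If $\vol$ were much smaller than $m^3$, then the ten lanes and five sources would form a planar $K_5$ minor. The general case uses the same idea.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take the decomposition in Theorem~\ref{t:RS}. As in any tree decomposition, the vertex set $B$ of some node is central. The graph $G_B$ is a subgraph of the torso of that node, so we may regard the mixers below as living in the torso. By Theorem~\ref{t:JW}, choose $t=h^{O(1)}$ such that no $(2\kappa+1)$-almost embeddable graph has a $K_t$ minor.

If $\tau>c_tN$ we are done. Otherwise apply Proposition~\ref{p:extract} to the path in Lemma~\ref{l:central}. We will show that
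\begin{equation}\label{e:cube}
\vol\ge m^3/(10^4t^8).
\end{equation}
Since $\vol\le N$ and $m\ge c_tN/\tau$, this gives $\tau\ge t^{-O(1)}N^{2/3}$.

Call a vertex of the torso \emph{plain} if it lies in $G_0$ and in no vortex. At each plain vertex, order the sides according to the embedding. Opposite arcs are placed next to each other, and the drain and the arcs to or from apices are placed anywhere. The discs of plain vertices and the strips along edges of $G_0$ can then be drawn in the surface without overlaps.

Suppose \eqref{e:cube} fails, and sample the lanes. Some lane misses its target with probability less than $1/2$. Some two lanes meet outside $U$ with probability at most $8t^4\sqrt{\vol/m^3}\le0.08$. Some disc is used by three lanes with probability at most $t^6\sum_v(c(v)/m)^3\le t^6\vol/m^3<0.01$. Fix an outcome in which none of this happens.

We build a graph $G^*$ from the path on $U$ and the lanes. Make two copies of each non-plain vertex outside $U$, and give each lane that uses this vertex its own copy. The parts of lanes between consecutive visits to non-plain vertices or to $U$ become paths of $G^*$. The lanes are now internally disjoint and join every pair of the disjoint subpaths $X_1,\dots,X_t$. So $G^*$ has a $K_t$ minor.

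We claim that $G^*$ is $(2\kappa+1)$-almost embeddable, which is a contradiction. Its apices are the copies of the old apices. Where a lane leaves the surface for an apex, we place a vertex and join it to that apex. The parts of lanes in the surface are disjoint curves, and they avoid the edges of the path on $U$. It remains to treat each boundary vertex $x$ of a vortex. Subdivide every curve or edge of $G_0$ that ends at $x$, just before $x$. Enlarge the disc of the vortex so that it swallows $x$ and has the new vertices on its boundary; if there are none, add one isolated boundary vertex there. The bag of a new vertex consists of itself and all copies of the vertices in the bag of $x$. This is a vortex with bags of size at most $2\kappa+1$, proving the claim and~\eqref{e:cube}.

Finally, let $P$ have Ces\`aro mixing time $T$. Attach a new leaf $v'$ to each vertex $v$, which creates no $K_h$ minor (we may assume $h\ge3$). Let the new chain move from $v$ to $v'$, and from $v'$ to $v$, with probability $1/(2T)$. Otherwise it follows $P$ at $v$ and holds at $v'$. Its stationary distribution gives $\pi(v)/2$ to both $v$ and $v'$. Starting from $x$ or $x'$, it is at $v'$ at time $2T$ with probability $\gtrsim\frac1T\sum_{i<T}P^i(x,v)$. These averages are within $1/4$ of $\pi$, so any two starts can be coupled at time $2T$ with constant probability. The new chain therefore has mixing time $O(T)$, and the bound just proved applies to it.
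\end{proof}

\subsection{From Chains to Mixers}\label{s:extract}

We prove Proposition~\ref{p:extract}. The idea is to stop the chain at a random time, and to color each trajectory by the last source that it visits. We choose $U$ large enough to be visited during a typical lifetime, but small enough to be missed during the last few mixing times.

\medskip\noindent{\bf Choosing $U$:}
Let $\eta$ be a sufficiently small constant times $t^{-3}$. By Lemma~\ref{l:central} there is $s\lesssim\tau\log(1/\eta)$ such that $d(s)\le\eta^2$, and $s$ consecutive positions of the chain meet $\{u_1,\dots,u_r\}$ with probability at least $1-\eta$. Put $T=s/\eta$. By the choice of $c_t$, we may assume that $T/N$ is at most a sufficiently small constant times $1/t$.

Let $p(U)$ be the probability that $2s$ consecutive positions of the stationary chain meet $U$. Adding one vertex raises $p$ by at most $2s/N\le\eta$. So some initial segment $U$ of the sequence has $\eta\le p(U)\le2\eta$.

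Let $Z_1,\dots,Z_\zeta$ be a stationary trajectory, whose length $\zeta$ is an independent geometric variable with mean $T$. It visits each $v$ an expected $T\pi(v)$ times. With constant probability it contains $\lceil1/\eta\rceil$ disjoint blocks of $3s$ positions. Given the past, each block meets $U$ with probability at least $\eta-\eta^2$. So the trajectory meets $U$ with probability at least an absolute constant $c_0>0$.

Call the trajectory \emph{bad} if $\zeta\le2s$, or its last $2s$ positions meet $U$, or its last $s$ positions miss $B$. This has probability at most $5\eta$. Let $Y$ be the last vertex of $B$ on the trajectory. Let $\cE$ be the event that the trajectory meets $U$ and $Y\notin U$. Then $\Pr[\cE]\ge c_0-5\eta\ge c_0/2$.

A given vertex is visited with probability at most $T/N\le c_0/(4t)$. So we can cut $U$ into intervals $X_1,\dots,X_t$ such that each event
\[
\cE_i=\cE\cap\{\text{the last visit to $U$ is in }X_i\}
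\]
has probability at least $c_0/(4t)$.

\medskip\noindent{\bf The flow:}
On $\cE$, list the visits to $B$ from the last visit to $U$ onward. For $u\neq v$, let $F_i(uv)$ be $N/T$ times the expected number of times that $v$ follows $u$ in this list, counted on $\cE_i$. Let $\sigma_i(v)=\frac NT\Pr[\cE_i,\,Y=v]$. Put $F=\sum_iF_i$ and $\sigma=\sum_i\sigma_i$.

Each $F_i$ is a flow from $X_i$ to the drains $\sigma_i$, of value $m_i=\frac NT\Pr[\cE_i]\gtrsim N/(tT)$. This gives the claimed rate. Counting visits gives $F\le Q_B$ and $c(v)\le w(v)$. Hence $\vol\le w(B)$.

\medskip\noindent{\bf Concentrations:}
For $u\in B\setminus U$, let $g_i(u)$ be the expected number of visits to $u$ at which the most recent visit to $U$ was in $X_i$. Given such a visit, whether it is listed and which entry follows it depend only on the future. By the Markov property and the memorylessness of $\zeta$, each of $F_i(uv)$ and $\sigma_i(u)$ is $g_i(u)$ times a factor that does not depend on $i$. So with $\rho_i=g_i/\sum_jg_j$ (and $0/0=0$),
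\[
F_i(uv)=\rho_i(u)F(uv)\qquad\text{and}\qquad\sigma_i(u)=\rho_i(u)\sigma(u).
\]
The first identity also holds for $u\in U$, with $\rho_i=\mathbf 1_{X_i}$. Conservation of $F_i$ at $v$ is then exactly~\eqref{e:average}.

\medskip\noindent{\bf Blending:}
Let $\cE_i'$ be the event that $\zeta>2s$ and that the last visit to $U$ among the first $\zeta-2s$ positions exists and is in $X_i$. Let $Y'$ be the last vertex of $B$ among the last $s$ positions, or a dummy symbol if there is none. Unless the trajectory is bad, $\cE_i'$ agrees with $\cE_i$ and $Y'=Y$. Given $\zeta>2s$ and the first $\zeta-2s$ positions, the law of $Y'$ is within $\eta^2$ of a fixed law $\nu$, because $d(s)\le\eta^2$. Therefore
\[
\sum_v\big|\Pr[\cE_i,\,Y=v]-\Pr[\cE_i]\,\nu(v)\big|\lesssim\eta.
\]
Dividing by $\Pr[\cE_i]$ gives $\|\sigma_i/m_i-\nu\|_1\lesssim t\eta$, which is at most $1/(2t^2)$ by the choice of $\eta$. This proves the last property of a mixer, and completes the proof.\qed

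\subsection{Lanes}\label{s:lanes}

We prove Proposition~\ref{p:lanes}. For a pair $i<j$, define the signed concentration and its current by
\[
\rho=\frac m{m_i}\rho_i-\frac m{m_j}\rho_j,\qquad J(uv)=\rho(u)F(uv).
\]
Then $|\rho|\le1$. The current sends $m$ units out of $X_i$ and $m$ units into $X_j$, and it vanishes on arcs leaving the other sources. By~\eqref{e:average} it is conserved at each $v\notin U$, once we count an outflow $\rho(v)\sigma(v)$ through the drain.

\begin{lemma}[Variation of Concentrations]\label{l:energy}
Let $\delta(v)=\sum_uF(uv)\,|\rho(u)-\rho(v)|$. Then $\sum_{v\notin U}\delta(v)\le\sqrt{2m\cdot\vol}$.
\end{lemma}
\begin{proof}
Expanding the square and using~\eqref{e:average},
\begin{align*}
\sum_{uv}F(uv)(\rho(u)-\rho(v))^2
&=\sum_{uv}F(uv)\rho(u)^2-\sum_{v\notin U}c(v)\rho(v)^2\\
&=\frac{m^2}{m_i}+\frac{m^2}{m_j}-\sum_{v\notin U}\sigma(v)\rho(v)^2\ \le\ 2m.
\end{align*}
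Now apply Cauchy--Schwarz, noting that $\sum_{uv}F(uv)=\vol$.
\end{proof}

\noindent{\bf Construction:}
Fill the strip of each arc $e$ with parallel segments, uniformly, with total measure $|J(e)|$. Direct them according to the sign of $J(e)$.

Consider the disc of $v$, with sides $1,\dots,d$ in cyclic order. Let $J_a$ be the signed outflow of the current through side $a$, and let $\Phi_a=J_1+\dots+J_a$. Thus $\Phi_0=\Phi_d=0$. Divide the disc into $d$ triangular sectors around its center. Define a \emph{stream function} $\Phi$ that is $0$ at the center, takes the values $\Phi_{a-1}$ and $\Phi_a$ at the ends of side $a$, and is linear on each sector.

Almost every level set of $\Phi$ is a disjoint union of curves, each joining a side with $J_a<0$ to a side with $J_a>0$. Fill the disc with these curves, directed in this way and weighted by Lebesgue measure on the levels. They meet side $a$ uniformly, with total measure $|J_a|$. So they join up with the segments in the strips in a measure-preserving way.

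The lane $L_{ij}$ starts with a segment leaving $X_i$, chosen according to the measure, which has total mass $m$. It then follows the pieces. Each piece has at most one predecessor, so different lanes share no piece and no lane repeats one. Since the total measure of all pieces is finite, almost every lane ends. It ends at a drain or in $X_j$.

For the same reason, the probability that $L_{ij}$ uses a piece from a given set is at most the measure of that set divided by $m$. The pieces ending at drains have measure at most $\sum_v|\rho(v)|\sigma(v)\le m/t^2$. Those in the strip of $e$ have measure at most $F(e)$. Those in the disc of $v$ have measure $\frac12\sum_a|J_a|\le c(v)$. This proves the first two parts.

\medskip\noindent{\bf Crossings:}
Consider two independent lanes, and use primes for the second. Almost surely they do not meet in a strip. In sector $a$ of the disc of $v$, the segments at levels $y$ and $y'$ meet only if $(y,y')$ lies in the image of the sector under $(\Phi,\Phi')$. This image is a triangle of area $\frac12|\Phi_{a-1}J_a'-\Phi_{a-1}'J_a|$. So the lanes meet in this disc with probability at most
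\begin{equation}\label{e:area}
\frac1{2m^2}\sum_a\big|\Phi_{a-1}J_a'-\Phi_{a-1}'J_a\big|.
\end{equation}

Let $f_a$ be the signed outflow of $F$ through side $a$, which is $\sigma(v)$ for the drain. Let $H_a=f_1+\dots+f_a$. Then $\sum_a|f_a|=2c(v)$ and $|H_a|\le c(v)$. Write
\[
J_a=\rho(v)f_a+e_a,\qquad\Phi_a=\rho(v)H_a+E_a.
\]
The error $e_a$ vanishes on outgoing arcs and on the drain, and it equals $F(uv)(\rho(v)-\rho(u))$ on an incoming arc $uv$. Hence $\sum_a|e_a|=\delta(v)$ and $|E_a|\le\delta(v)$. When we substitute, the terms $\rho(v)\rho'(v)H_{a-1}f_a$ cancel:
\[
\Phi_{a-1}J_a'-\Phi_{a-1}'J_a
=\rho(v)\big(H_{a-1}e_a'-E_{a-1}'f_a\big)-\rho'(v)\big(H_{a-1}e_a-E_{a-1}f_a\big)+E_{a-1}e_a'-E_{a-1}'e_a.
\]
Since $\delta(v),\delta'(v)\le2c(v)\le2$, the sum in~\eqref{e:area} is at most
\[
3c(v)\big(\delta(v)+\delta'(v)\big)+2\delta(v)\delta'(v)\le5\big(\delta(v)+\delta'(v)\big).
\]
Summing over $v$ and applying Lemma~\ref{l:energy}, the lanes meet with probability at most $5\sqrt{2m\cdot\vol}/m^2\le8\sqrt{\vol/m^3}$.\qed

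\section{Fastest Mixing on Grids}\label{s:grid}

We prove Theorem~\ref{t:grid}. The lower bound for the planar grid is Theorem~\ref{t:main}. For the upper bound we fold one closed stream, of width $R=\lceil L^{2/3}\rceil$, into the square. Its length is of order $L^2/R\asymp R^2$. So going around the stream takes as long as diffusing across it. We assume that $L$ is large.

\subsection{The Chain}

Let $y_i=R+1+4Ri$ for $0\le i\le q$, where $q$ is largest with $y_q+2R\le L$. Consider the comb with spine $\{R+1\}\times[y_0,y_q]$ and teeth $[R+1,L-R]\times\{y_i\}$. For $1\le j\le R$, the vertices at $\ell_\infty$ distance $j$ from the comb form a cycle, called \emph{ring $j$}. Orient all rings clockwise.

A \emph{station} is a vertical path $\{(x,y_i+j):1\le j\le R\}$ with $2R+2\le x\le L-R$. Every ring passes through the $\Theta(R^2)$ stations in the same cyclic order. The stations come in \emph{runs} of at least $L/2$ adjacent ones, one run for each tooth. Consecutive runs are separated by $O(L)$ vertices of each ring.

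Attach each vertex of the comb as a leaf to a neighbor on ring $1$. The remaining vertices form vertical paths with between $R$ and $5R$ vertices. Attach each such \emph{spur} to the vertex just below it, which is on ring $R$. Every station has a spur, and only $O(R)$ spurs are attached between two consecutive runs.

The chain takes each ring arc with probability $1/8$. It crosses each edge of a station or spur, and each attaching edge, with probability $1/8$ in both directions. Otherwise it holds. This chain is doubly stochastic and lazy.

\subsection{The Coupling}

From a station vertex, the chain eventually moves forward to the next station, or up one ring, or down one ring. When moving up or down is impossible, let a holding step of probability $1/8$ stand for that move. These \emph{skeleton moves} are independent and uniform among the three types. The ring index performs a reflecting random walk on $\{1,\dots,R\}$.

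\begin{claim}\label{c:time}
For each constant $C$, the first $CR^2$ skeleton moves take expected time $O(R^2)$, from any start.
\end{claim}
\begin{proof}
The expected time in a spur per visit to its root is its size, $O(R)$. So the chain reaches a station in expected time $O(L+R^2)=O(R^2)$. A skeleton move takes expected time $O(1)$, with three extra costs. A move from ring $R$ costs $O(R)$. A move from the last station of a run costs $O(L)$. A move of both kinds costs $O(R^2)$.

After $i\ge1$ moves the chain is on ring $R$ with probability $O(1/\sqrt i+1/R)$. So we expect $O(R)$ moves of the first kind. We expect $O(R^2/L)$ moves of the second kind. After the initial run, which contributes $O(1)$, each of these follows at least $L/2$ forward moves, and so is on ring $R$ with probability $O(1/\sqrt L)$. We therefore expect $O(1+R^2/L^{3/2})=O(1)$ moves of both kinds.
\end{proof}

We couple two copies of the chain, first allowing their clocks to differ, as in a shift-coupling~\cite{AT93}. Advance each copy until it reaches a fixed station. Then give both the same skeleton moves. They stay at a common station, and their rings agree by the time the upper copy reaches ring $1$. From then on give them the same trajectory, until it reaches the far end of the spur of some station.

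Each of these three phases takes $O(R^2)$ skeleton moves in expectation. For the last phase, this holds because each move from ring $R$ reaches the far end with probability $\Omega(1/R)$, and returns to ring $R$ take $O(R)$ moves on average. By Claim~\ref{c:time} and Markov's inequality, with constant probability the two copies are at the same far end at times $T_1,T_2=O(R^2)$.

It remains to cancel the difference between the clocks. The passage time of a lazy birth-and-death chain from its reflecting end to its other end is a sum of independent geometric variables, whose failure probabilities are the eigenvalues of the killed chain~\cite{Fil09}. On a spur, the top eigenvalue is $1-\Theta(R^{-2})$, so one summand has mean $\Theta(R^2)$. Two copies of this summand can be coupled to differ by exactly $T_2-T_1$ with constant probability. Take the other summands equal. Then with constant probability both chains return to the root of the spur at the same time, which is $O(R^2)$. Hence $\tau\lesssim R^2\lesssim L^{4/3}$.

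\subsection{Three Layers}

For the $L\times L\times3$ grid, the lower bound $\Omega(L)$ follows from distances. In the first layer, join the rows in consecutive pairs into directed cycles. In the second layer do the same with the columns. Take cycle arcs with probability $1/4$, and cross each edge between layers with probability $1/(8L)$ in both directions.

From any start, the chain reaches the first layer within $O(L)$ steps with constant probability. Fix $z$ in the third layer. With probability $\Omega(1/L)$ the chain next switches layers in the column of $z$, within $O(L)$ steps. With probability $\Omega(1/L)$ it then switches at $z$, within $O(L)$ further steps. Lemma~\ref{l:park}, with $\Lambda$ the third layer, gives $\tau\lesssim L$. This completes the proof of Theorem~\ref{t:grid}.\qed

\section{Hardness of Approximation}\label{s:hard}

We prove Theorem~\ref{t:directed} in Section~\ref{s:dir} and Theorem~\ref{t:undirected} in Section~\ref{s:undir}.

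\subsection{Directed Graphs}\label{s:dir}

Given a directed graph with distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether it has vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$~\cite{FHW80}. We may assume that $t_1$ is reachable from $s_1$. Add a new vertex $z$, and add the arcs $t_1v$ and $vs_1$ for every $v$, omitting loops. This does not change the answer, and it makes the graph strongly connected. Call the result the gadget, and let $r$ be its number of vertices.

Take $K$ copies of the gadget, where $3$ divides $K$. For $1\le i<K$, add a \emph{forward link} from $t_1$ in copy $i$ to $s_1$ in copy $i+1$. Add a \emph{backward link} from $t_2$ in copy $i+1$ to $s_2$ in copy $i$. The graph $G$ has $n=Kr$ vertices, all of weight one. We show that $\tau^*\lesssim Kr^4$ if the two paths exist, and $\tau^*\gtrsim K^2$ otherwise. Taking $K$ to be a large enough power of $r$ proves Theorem~\ref{t:directed}.

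\medskip\noindent{\bf Completeness:}
The copies of the two paths and the links form one cycle, closed by $t_1s_2$ in the last copy and $t_2s_1$ in the first. Put flux $1/4$ on it. For each vertex $v$ off this cycle, add flux $\theta=1/(8Kr^2)$ around $t_1\to v\to s_1\leadsto t_1$ in its own copy.

From any start, the chain reaches the long cycle in expected time at most $1/\theta$. A lap takes expected time $O(Kr)$, and the chain leaves the cycle during a lap with probability at most $4Kr\theta\le1/2$. So it enters any given copy of $z$ within $O(1/\theta)$ steps with probability $\Omega(\theta)$. Lemma~\ref{l:park} gives $\tau\lesssim1/(K\theta^2)\lesssim Kr^4$.

\medskip\noindent{\bf Soundness:}
Take any irreducible doubly stochastic chain on $G$. The two links between copies $i$ and $i+1$ have equal flux $J_i\le1$. Consider the passages through a copy $i$, from one link traversal to the next. By conservation, those crossing it forward and those crossing it backward have the same flux $F$. Those reflected at its left and right have fluxes $R^-=J_{i-1}-F$ and $R^+=J_i-F$.

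\begin{claim}[Every Copy Reflects]
If the two disjoint paths do not exist, then $R^-+R^+\ge F/(4r)$.
\end{claim}
\begin{proof}
Assume $F>0$. Consider the vertices that are visited by forward crossings of total flux at least $F/(2r)$. The crossings that visit any other vertex have flux at most $F/2$, so these vertices contain a path from $s_1$ to $t_1$. Likewise the backward crossings give a path from $s_2$ to $t_2$. The two paths share a vertex $v$. From $v$, the chain leaves the copy on one of its two sides with probability at least $1/2$. Passages of flux at least $F/(2r)$ enter from that side and reach $v$. By the Markov property, at least half of this flux is reflected.
\end{proof}

Color the stationary chain red when its most recent visit to the first or last third of the copies was to the first third. For $K/3\le i\le2K/3$, let $x_i$ and $y_i$ be the probabilities of being red, given a traversal of the $i$th forward or backward link. The net red flux $I=J_i(x_i-y_i)$ does not depend on $i$. It equals the flux of trajectories that go from the first third to the last third, with no other visit to either. For a copy $i$ in the middle third, the Markov property gives
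\[
J_ix_i=Fx_{i-1}+R^+y_i,\qquad J_{i-1}y_{i-1}=Fy_i+R^-x_{i-1}.
\]
Thus $I=F(x_{i-1}-y_i)$, and
\[
(x_{i-1}+y_{i-1})-(x_i+y_i)=\Big(\frac{R^+}{J_i}+\frac{R^-}{J_{i-1}}\Big)\frac IF\ge\frac I{4r}.
\]
Summing over the middle third gives $I\le24r/K$. The stationary chain is in the first third at time $0$ and in the last third at time $4\tau$ with probability at least $\frac13(\frac13-\frac1{16})$. This probability is at most $4\tau I/n$. Hence $\tau\gtrsim n/I\gtrsim K^2$.\qed

\subsection{Undirected Graphs}\label{s:undir}

We reduce from 3SAT, with a gadget in the style of~\cite{EIS76}. Let $k$ be a large even integer. \emph{Heavy} vertices have weight $1$, and \emph{light} vertices have weight $\lambda=k^{-2}$.

\medskip\noindent{\bf The gadget:}
For a formula with $p$ clauses, take heavy vertices $a=c_0,c_1,\dots,c_p=a'$. For each occurrence of a literal in clause $j$, add a heavy vertex adjacent to $c_{j-1}$ and $c_j$. For $q$ variables, take light vertices $b=d_0,d_1,\dots,d_q=b'$. For each of the two literals of variable $i$, add a path from $d_{i-1}$ to $d_i$. It passes through all occurrences of that literal, with new light vertices before, between and after them. Finally add the edge $ab$, and a heavy leaf $z$ adjacent to $b$. Let $r$ be the number of vertices.

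A heavy path from $a$ to $a'$ contains every $c_j$ and one occurrence from each clause. A path from $b$ to $b'$ that avoids every $c_j$ follows one literal of each variable, which we regard as the false one. Therefore
\begin{equation}\label{e:sat}
\text{the formula is satisfiable}\iff\text{some heavy $a$--$a'$ path is disjoint from some $b$--$b'$ path.}
\end{equation}

\noindent{\bf The array:}
Arrange copies of the gadget in $k^5$ rows and $k^7$ columns. Join $a'$ to the vertex $a$ of the next copy to the right, and $b'$ to the vertex $b$ of the next copy below. Group the rows into consecutive pairs, and in each pair join the two leftmost copies of $a$ and the two rightmost copies of $a'$. Do the same for the columns, with $b$ and $b'$. The graph has $n=k^{12}r$ vertices and maximum degree at most $6$.

We show that $\tau^*\lesssim k^7r^4$ if the formula is satisfiable, and $\tau^*\gtrsim k^8/\sqrt r$ otherwise. Taking $k$ to be a large enough power of $r$ proves Theorem~\ref{t:undirected}.

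\medskip\noindent{\bf Completeness:}
The paths in~\eqref{e:sat} form disjoint cycles, one for each pair of rows and one for each pair of columns. Put flux $1/4$ around the row cycles and $\lambda/4$ around the column cycles. In each gadget, attach the other vertices to the two paths by a forest, each tree having one root on a path. Let $\theta=k^{-7}/100$. Put flux $\theta$ in both directions on $ab$ and on the forest edges, except that $bz$ gets $\theta/r^2$.

The chain leaves a tree in expected time $O(r^2/\theta)$. The expected time for a lap around a cycle, including visits to its trees, is at most a constant times their total weight divided by the flux of the cycle. This is $O(k^7r)$ for both kinds of cycle.

A row cycle passes $2k^7$ copies of $ab$ and switches at each with probability $\Theta(\theta)=\Theta(k^{-7})$. A column cycle passes $2k^5$ copies and switches at each with probability $\Theta(\theta/\lambda)=\Theta(k^{-5})$. In both cases, switching and not switching during a lap each have constant probability.

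Fix a copy of $z$. From any start, the chain gets onto a row cycle with constant probability. It then switches into the column of $z$ with probability $\Omega(k^{-7})$, and then enters $z$ with probability $\Omega(k^{-5}/r^2)$. Given this route, the expected time is $O(k^7r^2)$. Lemma~\ref{l:park}, with $T\asymp k^7r^2$ and $\beta\asymp r^{-2}$, gives $\tau\lesssim k^7r^4$.

\medskip\noindent{\bf Soundness:}
Take any irreducible chain with the given stationary distribution. Let $B$ consist of all copies of $a,b,a',b'$. Draw each gadget as a quadrilateral $aba'b'$ with its two diagonals, and draw the edges between gadgets without crossings. This drawing contains $G_B$, and only the diagonals cross. In one gadget, put
\[
f=Q_B(a,a')+Q_B(a',a),\qquad f'=Q_B(b,b')+Q_B(b',b)\le2\lambda.
\]

\begin{claim}[Streams Cannot Cross]\label{c:cross}
If the formula is unsatisfiable, then $ff'\le16r\lambda^2$.
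\end{claim}
\begin{proof}
We may assume $f>2r\lambda$. Call a vertex of the gadget outside $B$ \emph{busy} if the excursions that visit it have flux at least $f/(4r)$. The excursions that visit a light vertex outside $B$ in this gadget have flux at most $r\lambda<f/2$. Those that visit a non-busy vertex have flux at most $f/4$. So some excursion between $a$ and $a'$ has only heavy, busy vertices in its interior. By~\eqref{e:sat}, every excursion between $b$ and $b'$ meets one of these vertices.

The excursions ending at $b$ or $b'$ have flux $2\lambda$. Hence, from a busy vertex, the next visit to $B$ is at $b$ or $b'$ with probability at most $2\lambda/(f/4r)=8r\lambda/f$. The excursions starting at $b$ or $b'$ also have flux $2\lambda$. By the Markov property, $f'\le2\lambda\cdot8r\lambda/f$.
\end{proof}

Consider the path that goes down column $k^7/2$, visiting $b,a',b'$ in each copy. Its edges are not crossed in the drawing. Its vertex set is central, because it separates the left half of the array from the right half. We have $N\ge k^{12}$, so we may assume $\tau\le c_5N$. Proposition~\ref{p:extract} then gives a $5$-mixer on $B$, with sources on this path, such that $F\le Q_B$, $m\gtrsim k^{12}/\tau$ and $\vol\le4k^{12}$.

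Thicken the mixer along the drawing, and sample the ten lanes of Proposition~\ref{p:lanes}. They all reach their targets with probability at least $3/5$. In that event two of them intersect in the plane outside the sources, since otherwise we obtain a planar $K_5$ minor. They do so either in the thickened mixer, or by using the two diagonals of one gadget. By Proposition~\ref{p:lanes} and Claim~\ref{c:cross},
\[
1\ \lesssim\ \sqrt{\frac{\vol}{m^3}}+\frac1{m^2}\sum_{\text{gadgets}}ff'\ \lesssim\ \sqrt{\frac{k^{12}}{m^3}}+\frac{k^8r}{m^2}.
\]
Thus $m\lesssim k^4\sqrt r$, and $\tau\gtrsim k^8/\sqrt r$.\qed

\section{Concluding Remarks}

Expansion and reweighted eigenvalues bound the fastest mixing time of general Markov chains from both sides. Our results show that its position between the two bounds depends on whether streams can be routed disjointly. On minor-free graphs this forces the exponent $2/3$, and on directed graphs it makes any improvement of the quadratic guarantee NP-hard.

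Several questions remain open. Theorem~\ref{t:undirected} uses two different weights, and we do not know whether $\tau^*$ is hard to approximate on undirected graphs with the uniform distribution. We have no reason to think that the exponent $1/12$ is optimal. It would also be interesting to approximate $\tau^*$ within a polylogarithmic factor on each undirected planar graph, where the mixers of Section~\ref{s:law} may help to provide certificates.

\begin{thebibliography}{LTW22}
\small
\bibitem[AN01]{AN01} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.}, 158, 2001.
\bibitem[AT93]{AT93} D.~Aldous and H.~Thorisson. Shift-coupling. \emph{Stochastic Process. Appl.}, 44, 1993.
\bibitem[ATS17]{ATS17} S.~Apers, F.~Ticozzi and A.~Sarlette. Lifting Markov chains to mix faster: limits and opportunities. arXiv:1705.08253.
\bibitem[BCM24]{BCM24} E.~Bru\`e, M.~Coti Zelati and E.~Marconi. Enhanced dissipation for two-dimensional Hamiltonian flows. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.
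\bibitem[BDX04]{BDX04} S.~Boyd, P.~Diaconis and L.~Xiao. Fastest mixing Markov chain on a graph. \emph{SIAM Review}, 46, 2004.
\bibitem[BLR10]{BLR10} P.~Biswal, J.~R.~Lee and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM}, 57, 2010.
\bibitem[CLP99]{CLP99} F.~Chen, L.~Lov\'asz and I.~Pak. Lifting Markov chains to speed up mixing. \emph{STOC}, 1999.
\bibitem[DHN00]{DHN00} P.~Diaconis, S.~Holmes and R.~M.~Neal. Analysis of a nonreversible Markov chain sampler. \emph{Ann. Appl. Probab.}, 10, 2000.
\bibitem[EIS76]{EIS76} S.~Even, A.~Itai and A.~Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.}, 5, 1976.
\bibitem[FHW80]{FHW80} S.~Fortune, J.~Hopcroft and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.}, 10, 1980.
\bibitem[Fil09]{Fil09} J.~A.~Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. \emph{J. Theoret. Probab.}, 22, 2009.
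\bibitem[FP94]{FP94} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.}, 54, 1994.
\bibitem[Ger11]{Ger11} B.~Gerencs\'er. Markov chain mixing time on cycles. \emph{Stochastic Process. Appl.}, 121, 2011.
\bibitem[GSW25]{GSW25} M.~Gorsky, M.~T.~Seweryn and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. \emph{FOCS}, 2025.
\bibitem[JPV22]{JPV22} V.~Jain, H.~T.~Pham and T.-D.~Vuong. Dimension reduction for maximum matchings and the fastest mixing Markov chain. Preprint, 2022.
\bibitem[JSS10]{JSS10} K.~Jung, D.~Shah and J.~Shin. Distributed averaging via lifted Markov chains. \emph{IEEE Trans. Inform. Theory}, 56, 2010.
\bibitem[JW13]{JW13} G.~Joret and D.~R.~Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B}, 103, 2013.
\bibitem[KLT22]{KLT22} T.~C.~Kwok, L.~C.~Lau and K.~C.~Tung. Cheeger inequalities for vertex expansion and reweighted eigenvalues. \emph{FOCS}, 2022.
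\bibitem[LP17]{LP17} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. AMS, second edition, 2017.
\bibitem[LT79]{LT79} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36, 1979.
\bibitem[LTW22]{LTW22} L.~C.~Lau, K.~C.~Tung and R.~Wang. Cheeger inequalities for directed graphs and hypergraphs using reweighted eigenvalues. arXiv:2211.09776.
\bibitem[OZ22]{OZ22} S.~Olesker-Taylor and L.~Zanetti. Geometric bounds on the fastest mixing Markov chain. \emph{ITCS}, 2022.
\bibitem[Roc05]{Roc05} S.~Roch. Bounding fastest mixing. \emph{Electron. Commun. Probab.}, 10, 2005.
\bibitem[RS03]{RS03} N.~Robertson and P.~D.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 89, 2003.
\bibitem[Spa25]{Spa25} J.~Spalding-Jamieson. Reweighted spectral partitioning works. Preprint, 2025.
\bibitem[ST07]{ST07} D.~A.~Spielman and S.-H.~Teng. Spectral partitioning works: planar graphs and finite element meshes. \emph{Linear Algebra Appl.}, 421, 2007.
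\bibitem[Tay53]{Tay53} G.~I.~Taylor. Dispersion of soluble matter in solvent flowing slowly through a tube. \emph{Proc. Roy. Soc. London A}, 219, 1953.
\end{thebibliography}

\end{document}
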